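# Model checking low rank MSO

Claude

*Autonomous unpublished manuscript*

**Abstract.** Low rank MSO is the fragment of monadic second-order logic in which set quantifiers range over sets of bounded cut-rank. Each of its sentences is known to be decidable in polynomial time, with an exponent that depends on the sentence. We show that model checking is fixed-parameter tractable on every hereditary graph class from which the logic cannot transduce all graphs. We also characterise these classes without logic, by excluded patterns. The algorithm partitions a graph in a way that is rank-decreasing, in the sense of Bojańczyk and Ohlmann, and uses the partition to reduce low rank MSO to first-order logic.

## 1 Introduction

A recurring discovery in algorithmic model theory is that a logic can be evaluated efficiently on a class of graphs unless it can encode all graphs in that class:

$$\text{does not transduce all graphs}\quad\Rightarrow\quad\text{fixed-parameter tractable model checking.}$$

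For MSO with modulo counting, the left side means bounded cliquewidth [5], and the algorithm is due to Courcelle, Makowsky and Rotics [4]. For first-order logic, the left side is called monadic dependence, and the implication was recently proved by Dreier, Mählmann and Toruńczyk [8].

Between these two lie logics that can express connectivity without unrestricted set quantification. One is separator logic [1, 18], which extends first-order logic with connectivity after deleting a fixed number of vertices. Pilipczuk, Schirrmacher, Siebertz, Toruńczyk and Vigny [17] showed that it is tractable on classes excluding a topological minor, and that this is essentially optimal among classes closed under subgraphs.

Its counterpart for dense graphs is *low rank MSO*, introduced by Bojańczyk, Pilipczuk, Przybyszewski, Sokołowski and Stamoulis [3]. They proved that the two logics agree on classes excluding a biclique as a subgraph, and that a sentence $\varphi$ can be evaluated on any graph in time $n^{f(\varphi)}$. Fixed-parameter tractability follows from earlier work for bounded cliquewidth and for excluded topological minors. It has remained open how far it extends.

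We answer this question by proving the displayed implication for low rank MSO, on all classes closed under induced subgraphs (Theorem 2.2). The remaining such classes contain large patterns that we call crossings, and model checking is hard on them if the crossings can be constructed efficiently. The algorithm covers new classes even in the case of separator logic (Corollary 2.4).

Our view of rank and logical types follows the work of Bojańczyk and Ohlmann [2]. They show that the cut-rank of a set controls how much logical information passes between the set and its complement. They call a transformation *rank-decreasing* if it maps sets of bounded rank to sets of bounded rank. For inputs of bounded treewidth, they prove that such transformations produce only structure that is definable in the input.

A similar phenomenon appears here, outside the tree-like setting. Our algorithm groups vertices into *pieces* of bounded rank, and summarises each piece by its logical type. An arbitrary grouping could turn an easy graph into a hard one, for example by pairing up unrelated vertices. For our choice of pieces, adding the partition to the graph is rank-decreasing (Lemma 3.5). This makes a set quantifier essentially a choice of boundedly many pieces, which is a first-order operation. The same choice of pieces ensures that if the partition can be used to encode all graphs, then low rank MSO could already do so without it (Section 5).

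Several other ingredients are borrowed. Repeatedly summarising a highly connected part is the recursive understanding technique, applied to MSO in [15]. The rounding in Lemma 3.4 is a standard argument about titanic sets, see [12, 14]. Separating a graph by flipping edges according to boundary information appears in [11, 3]. Our crossings are modelled on those of [7], except that their paths may be arbitrarily long.

Section 2 states the result, and Section 3 introduces pieces. Section 4 gives the reduction to first-order logic, which works for all graphs. Sections 5 and 6 analyse it on classes without crossings, and Section 7 proposes an extension.

## 2 Overview

Graphs are finite, simple and undirected. They may be coloured, which means equipped with unary predicates. We write $E(x,y)\in\mathbb F_2$ for adjacency. A class is *hereditary* if it is closed under induced subgraphs.

### Cut-rank and logic

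The *rank* $\rho(X)$ of a set of vertices is the rank over $\mathbb F_2$ of the adjacency matrix between $X$ and its complement $\bar X$. This function is symmetric and submodular [16]:

$$\rho(X)=\rho(\bar X),\qquad \rho(X\cap Y)+\rho(X\cup Y)\le\rho(X)+\rho(Y).$$

Low rank MSO extends first-order logic with membership tests and with the quantifiers "there is a set of rank at most $k$", one for each $k$.

In the model checking problem for a class $\mathcal C$, we are given a sentence $\varphi$ and a colouring of an $n$-vertex graph from $\mathcal C$. The problem is *fixed-parameter tractable* if it can be solved in time $f(|\varphi|)\cdot n^c$, with $c$ independent of $\varphi$.

A class *transduces all graphs* in a logic if there is one formula $\varphi(x,y)$ with the following property. Every graph is isomorphic to the graph that $\varphi$ defines on the marked vertices, in some colouring of some graph from the class. Here "marked" is one of the unary predicates. A class is *monadically dependent* if it does not transduce all graphs in first-order logic.

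### Crossings

Write $\operatorname{cmp}(i,i')\in\{<,=,>\}$ for the result of comparing two numbers.

**Definition 2.1 (Crossing).** An *$h$-crossing of order $n$* in a graph consists of

- vertices $a_1,\dots,a_n$ and $b_1,\dots,b_n$, called roots;
- nonempty sequences $\pi_{ij}$ of distinct vertices, for $i,j\in\{1,\dots,n\}$, called paths, which avoid each other and the roots;
- an assignment of one of $h$ colours to each vertex on a path.

These must satisfy three conditions.

1. Adjacency between the first vertex of $\pi_{ij}$ and $a_{i'}$ is a non-constant function of $\operatorname{cmp}(i,i')$. Adjacency between the last vertex of $\pi_{ij}$ and $b_{j'}$ is a non-constant function of $\operatorname{cmp}(j,j')$.
2. There is a symmetric $\mathbb F_2$-valued table $F$ on colours with the following property. Let $u,v$ be distinct vertices on paths, not both first and not both last. Then $E(u,v)$ differs from the entry of $F$ for their colours if and only if $u,v$ are consecutive on one path.
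3. Inner vertices of paths that have the same colour have the same neighbours among the roots.

A class is *crossing-free* if for every $h$ there is an $n$ such that no graph in the class has an $h$-crossing of order $n$.

The basic example of a crossing is $K_{n,n}$ with each edge subdivided at least once. The definition is invariant under complementing the graph.

### The main result

**Theorem 2.2.** *The following conditions are equivalent for a hereditary class $\mathcal C$:*

1. *$\mathcal C$ does not transduce all graphs in low rank MSO;*
2. *$\mathcal C$ is crossing-free.*

*If they hold, then model checking low rank MSO is fixed-parameter tractable on $\mathcal C$.*

The implication $1\Rightarrow2$ is the easy one, and it also gives a lower bound.

**Lemma 2.3.** *Let $\mathcal C$ be hereditary and contain $h$-crossings of every order. Then $\mathcal C$ transduces all graphs in low rank MSO. If a graph from $\mathcal C$ together with an $h$-crossing of order $n$ can be computed in time polynomial in $n$, then model checking on $\mathcal C$ is AW[∗]-hard.*

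*Proof.* Take the subgraph induced by a crossing. Add unary predicates for its colours, the two kinds of roots, and the first and last vertices. By condition 2, being consecutive on a path is first-order definable. By conditions 2 and 3, every path has rank at most $h+2$. Hence $x,y$ are on the same path exactly when $y$ belongs to every set of rank at most $h+2$ that contains $x$ and is closed under taking consecutive vertices.

By condition 1, two paths have the same index $i$ exactly when their first vertices have the same neighbours among $a_1,\dots,a_n$. The index $j$ is handled likewise. To encode a graph on $\{1,\dots,n\}$, represent vertex $i$ by the first vertex of $\pi_{ii}$, and use a unary predicate to select the paths $\pi_{ij}$ for which $ij$ is an edge. Under the additional assumption, this is a reduction from first-order model checking on all graphs, which is AW[∗]-complete [6]. ∎

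The lower bound in [17] makes a similar efficiency assumption. For sparse graphs, our theorem takes a more familiar form.

**Corollary 2.4.** *For all $t$ and $m$, model checking low rank MSO, and hence separator logic, is fixed-parameter tractable on graphs with no subgraph $K_{t,t}$ and no induced subdivision of $K_{m,m}$.*

*Proof.* We show that this class is crossing-free. Take a huge $h$-crossing. By the product Ramsey theorem, recalled below, we may assume that all paths have the same first colour, last colour and set of inner colours. We may also assume that equality and adjacency among roots and ends of paths depend only on comparisons of indices.

Each inner colour is adjacent to fewer than $t$ roots, and we discard the indices of these roots. Since there is no large biclique, all relevant entries of $F$ are zero, different paths are non-adjacent, and roots are non-adjacent. For the same reason, a root can be adjacent only to ends of paths that share its index.

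If some end of $\pi_{ij}$ is adjacent to both $a_i$ and $b_j$, then these ends and the roots induce a large subdivided biclique. Otherwise the entire crossing does. ∎

**Example 2.5.** The following graphs are a variant of those of Pohoata and Davies. Take $n$ disjoint $n$-vertex paths, and add vertices $v_1,\dots,v_n$, where $v_j$ is adjacent to the $j$-th vertex of every path. These graphs contain subdivisions of arbitrarily large cliques, so [17] does not apply.

They have no subgraph $K_{2,2}$, and no induced subdivision of $K_{4,4}$. Indeed, the branch vertices would be among the $v_j$. Some subdivided edge would join the leftmost of them to one beyond the second leftmost, and would contain a neighbour of the second leftmost. Thus Corollary 2.4 applies.

### Results used in the proof

**Theorem 2.6 ([8]).** *First-order model checking is fixed-parameter tractable on every monadically dependent class of graphs.*

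An *array* of order $n$ is a family indexed by *cells* $(i,j)\in\{1,\dots,n\}^2$. A *subarray* of order $m$ keeps $m$ rows and $m$ columns.

**Theorem 2.7 (a consequence of [7]).** *If a class $\mathcal S$ is not monadically dependent, then there are a number $h$ and, for every $n$, an array of order $n$ of $h$-tuples of vertices in a graph from $\mathcal S$, with the following property. For every $w$ there is an $m$ such that all subarrays of order $m$ of these arrays induce subgraphs of rankwidth greater than $w$.*

Let us explain how this follows. It is proved in [7] that a class is monadically dependent if and only if, for every $p$, it excludes as induced subgraphs the following patterns of some order: flipped star, clique and half-graph $p$-crossings, and the comparability grid. A cell consists of two roots and the $p$ vertices between them, or of one grid vertex. Subarrays induce patterns of the same kind. Graphs of rankwidth at most $w$ are monadically dependent, so they exclude these patterns from some order $m$ on.

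We also use the sunflower lemma [9], polynomial-time submodular minimisation [13], and the product Ramsey theorem [10]. The last one says that if ordered pairs of cells are coloured with boundedly many colours, then a sufficiently large array has a large *homogeneous* subarray. In such a subarray, the colour of $((i,j),(i',j'))$ depends only on $\operatorname{cmp}(i,i')$ and $\operatorname{cmp}(j,j')$.

## 3 Pieces and their types

Fix a finite set of unary predicates, a quantifier depth $d$, and a bound $k\ge1$ on the ranks in quantifiers. Put $r=2k$. Constants in this section and the next are computable from these data.

### 3.1 Types

As in [2], we view a subset of a graph as a structure that remembers its interface with the outside.

A *labelling* of a set $X$ is a map $\ell:X\to\mathbb F_2^r$ whose coordinate functions span the same subspace of $\mathbb F_2^X$ as the functions $E(\cdot,v)$ for $v\notin X$. It exists exactly when $\rho(X)\le r$. We write $G|X$ for the coloured subgraph induced by $X$, together with a chosen labelling. This structure determines the ranks and the possible labellings of all subsets of $X$.

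Two facts follow by linear algebra.

- If $Z\subseteq X$ have labellings, then on $Z$ the labelling of $X$ is a linear function of the labelling of $Z$.
- If $X_1,X_2$ are disjoint and have labellings $\ell_1,\ell_2$, then $E(x,y)=M(\ell_1x,\ell_2y)$ on $X_1\times X_2$, for some bilinear form $M$.

Call $Y\subseteq X$ *admissible in $X$* if

$$\rho(Y)+\rho(X\setminus Y)\le\rho(X)+r.$$

The empty set, the singletons and $X$ itself are admissible. When $X$ is the entire vertex set, the admissible sets are those of rank at most $k$.

**Lemma 3.1.** *If $Y$ is admissible in $X$ and $Z\subseteq X$, then $Y\cap Z$ is admissible in $Z$.*

*Proof.* For disjoint $A,B$, the quantity $\rho(A)+\rho(B)-\rho(A\cup B)$ is monotone in each argument, by submodularity. ∎

Consider $G|X$ together with arbitrary subsets $Y_1,\dots,Y_j$ of $X$.

- Its *$0$-type* is the set of isomorphism classes of its induced substructures with at most $4r+2$ vertices.
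- Its *$(i+1)$-type* is the set of $i$-types obtained by adding one more subset that is admissible in $X$.

The $0$-type determines $\rho(X)$, as well as $\rho(Y_a)$ and $\rho(X\setminus Y_a)$ up to the threshold $2r+1$. It therefore tells us which of the sets $Y_a$ are admissible. Each type determines those of smaller depth.

The *type of $X$* is the $d$-type of $G|X$ without subsets. Let $N$ be a computable bound on the number of these types. Treating vertices as singletons, we see that the type of $V(G)$ determines the truth of all sentences with the fixed parameters.

**Lemma 3.2 (Compositionality).** *Let $X$ be the disjoint union of $X_1,\dots,X_m$, where all these sets have labellings. The $i$-type of $G|X$ with any tuple of subsets can be computed from the $i$-types of its restrictions to the structures $G|X_a$, and the linear maps and bilinear forms described above.*

*Proof.* For $i=0$, a small substructure of $G|X$ is assembled from small substructures of the parts. In the induction step, choose a member of the type of each part, combine these by the induction assumption, and keep the result if it says that the new set is admissible. By Lemma 3.1, every admissible set is accounted for. ∎

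### 3.2 Pieces

**Definition 3.3 (Piece).** Let $X$ have a labelling $\ell$. A *split* of $X$ is a partition into nonempty sets $X_1,X_2$ of one of two kinds.

- In a *rank split*, both $\rho(X_1)$ and $\rho(X_2)$ are smaller than $\rho(X)$.
- In a *flip split*, some bilinear form $M$ satisfies
$$E(x,y)=M(\ell x,\ell y)=M(\ell y,\ell x)\qquad\text{for all }x\in X_1,\ y\in X_2.$$

A *piece* is a nonempty set of rank at most $r$ that has no split.

The definition does not depend on the choice of labelling, and singletons are pieces. In a flip split, $\ell$ restricts to a labelling of each side. In particular, the sides of any split have rank at most $\rho(X)$.

A set *cuts* a piece if it contains some but not all of its vertices.

**Lemma 3.4 (Rounding).** *Let $X$ be a disjoint union of pieces, with $\rho(X)\le r$.*

1. *For every $Y\subseteq X$ there is a union $Y'$ of these pieces that agrees with $Y$ on the pieces not cut by $Y$, and satisfies $\rho(Y')\le\rho(Y)$ and $\rho(X\setminus Y')\le\rho(X\setminus Y)$.*
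2. *If $X$ has a split, then it has one that cuts none of these pieces.*

*Proof.* Let $P$ be a piece cut by $Y$. It has no rank split, so after possibly exchanging $Y$ and $X\setminus Y$ we have $\rho(P\cap Y)\ge\rho(P)$. Submodularity gives

$$\rho(Y\cup P)\le\rho(Y)\qquad\text{and}\qquad\rho(\bar X\cup Y\cup P)\le\rho(\bar X\cup Y).$$

Thus moving $P$ into $Y$ increases neither $\rho(Y)$ nor $\rho(X\setminus Y)$. Repeating this proves item 1.

Rounding a rank split gives two sides of rank less than $\rho(X)$. Neither side is then $X$, so this is again a rank split. A flip split cannot cut a piece $P$, because the labelling of $X$ on $P$ is a linear function of that of $P$, and we would get a flip split of $P$. ∎

The rank of a set in an equivalence relation is asymptotically the number of classes that it cuts [2]. The next lemma therefore says that passing from a graph to a partition into pieces is rank-decreasing.

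**Lemma 3.5.** *For every $t$ there is a constant $c(t)$ such that a set of rank at most $t$ cuts at most $c(t)$ members of any family of disjoint pieces.*

*Proof.* Suppose that $Y$ has rank at most $t$ and cuts many pieces. Fix a labelling of each piece, and write $\ell$ for all of them. For a piece $P$, record the pairs (label, neighbourhood in $Y$) that occur in $P\setminus Y$. There are at most $2^t$ such neighbourhoods, and so there are boundedly many records.

By Ramsey's theorem, there are three cut pieces $P_1,P_2,P_3$ with the same record, such that one bilinear form $M$ describes adjacency on both $P_1\times P_2$ and $P_2\times P_3$.

Let $x\in P_2\cap Y$ and $y\in P_2\setminus Y$. Choose $y_1\in P_1\setminus Y$ and $y_3\in P_3\setminus Y$ with the same label and the same neighbourhood in $Y$ as $y$. Then

$$E(x,y)=E(x,y_3)=M(\ell x,\ell y),\qquad E(x,y)=E(y_1,x)=M(\ell y,\ell x).$$

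This is a flip split of $P_2$, a contradiction. ∎

## 4 Low rank MSO reduces to first-order logic

Consider a graph partitioned into pieces, each with a labelling. In each piece, choose one *representative* for every label that occurs. Every vertex has the same neighbours outside its piece as its representative.

The *skeleton* is built from the subgraph induced by the representatives. For each piece we add a new vertex, its *centre*, and join it to each representative of the piece by a new path with $r$ inner vertices. (The length of these paths will allow us to treat all values of $r$ within one class.)

We will store information in colours of centres and representatives. Formally, colour number $i$ is encoded by attaching $i+2$ pendant vertices. Let $\mathcal S(\mathcal C)$ be the class of all graphs that arise in this way from induced subgraphs of graphs in $\mathcal C$, for all $r$ and all numbers of pendant vertices.

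**Theorem 4.1.** *There is an algorithm that decides whether a low rank MSO sentence $\varphi$ holds in an $n$-vertex coloured graph $G$, using an oracle for first-order model checking on $\mathcal S(\{G\})$. It runs in time $f(|\varphi|)\cdot n^{O(1)}$ and its queries use sentences of size at most $f(|\varphi|)$, for a computable function $f$.*

The algorithm maintains an induced subgraph $G$ whose vertex set has the same type as that of the input. It also maintains a partition of $V(G)$ into pieces, with a labelling and the type of each piece. Initially all pieces are singletons.

A *union* is a union of members of this partition, and its *size* is their number. Put $q=2^{(r+1)N}$. A *candidate* is a union of rank at most $r$ and size greater than $q$. We use candidates to decrease the number of pieces.

### 4.1 Small candidates

Call a pair of unions $Z'\subsetneq Z$ *reducible* if some labelling of $Z$ restricts to a labelling of $Z'$, and the two sets have the same type under it.

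**Lemma 4.2.** *If $Z'\subsetneq Z$ is reducible, then deleting $Z\setminus Z'$ preserves the invariant of the algorithm, with the same labellings and types for the remaining pieces.*

*Proof.* Let $\ell$ be the labelling of $Z$. Its restriction is a labelling of $Z'$ after the deletion, since $Z'$ then has complement $\bar Z$. Since the types are equal, the same labels occur in $Z$ and $Z'$. Hence a labelling of $\bar Z$ also remains a labelling.

Thus the structures $G|Z'$ and $G|\bar Z$ are unaffected, and so are all pieces inside them. The type of the entire vertex set is preserved by Lemma 3.2, applied to the partitions $Z,\bar Z$ and $Z',\bar Z$. ∎

**Lemma 4.3.** *Every candidate contains a reducible pair, or a union of size at least two that is a piece.*

*Proof.* Suppose that the second alternative fails. By Lemma 3.4, we can split the candidate recursively into unions, down to the members of the partition. This gives a binary tree with more than $q$ leaves, and so some branch has more than $(r+1)N$ nodes.

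Ranks do not increase along the branch. Hence it has $N+1$ consecutive nodes of equal rank. The splits between them are flip splits, so a labelling of the first restricts to a labelling of all the others. Two of these nodes have the same type. ∎

In a candidate of bounded size, either outcome can be found by trying all unions, using Lemmas 3.2 and 3.4. We then delete or merge pieces.

### 4.2 Finding a minimal candidate

**Lemma 4.4.** *There is a constant $Q\ge2q$ with the following property. If $V(G)$ is a candidate and no candidate has size at most $Q$, then an inclusion-minimal candidate can be found in time $f(|\varphi|)\cdot n^{O(1)}$.*

*Proof.* Restricting the graph to the representatives does not change the rank of any union. We work in this restriction, where each member of the partition, still called a piece, has at most $p=2^r$ vertices.

Let $Y$ be a candidate, with a labelling $\ell$. A union $A\subseteq Y$ *forces* a vertex $v\notin A$ if the function $E(\cdot,v)$ on $A$ is not a linear function of $\ell$. Call $A$ *closed* if it forces no vertex. Closed unions have rank at most $r$. The set $Y$ is closed, and so is the intersection of two closed unions. Hence any two pieces $P,P'\subseteq Y$ lie in a least closed union, denoted by $\operatorname{cl}(P,P')$.

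**Claim.** *If $Q$ is large enough, then $\operatorname{cl}(P,P')$ has size greater than $q$ for some pieces $P,P'\subseteq Y$.*

Suppose that all these closures have size at most $q$. A *$j$-system* is a family of disjoint unions $A_i\subseteq Y$ of size $j$, with distinguished pieces $P_i\subseteq A_i$, such that

$$A_i\subseteq\operatorname{cl}(P_i,P_{i'})\qquad\text{for all }i\ne i'.$$

The pieces in $Y$ form a $1$-system with more than $Q$ members, while no $q$-system has two members. It is enough to show that for $j<q$, a sufficiently large $j$-system yields a $(j+1)$-system with any prescribed number of members.

List each $A_i$ as a tuple of vertices. After passing to a subfamily, all tuples have the same length and the same labels. A vertex *distinguishes* $i$ and $i'$ if its adjacency vectors to the two tuples differ. Such a vertex belongs to $\operatorname{cl}(P_i,P_{i'})$, so there are at most $pq$ of them.

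Fix an index $i_0$. Apply the sunflower lemma to the sets of vertices that distinguish $i_0$ from $i$, for $i\ne i_0$. Pass to a further subfamily on which each vertex of the kernel has a constant adjacency vector. The petals $D_i$ are pairwise disjoint, and the vertices distinguishing two remaining indices $i,i'$ are exactly those in $D_i\cup D_{i'}$.

Suppose that $D_i\subseteq A_i$ for $q+1$ indices, renamed $1,\dots,q+1$. Consider

$$C=\operatorname{cl}(P_1,P_2)\cup A_1\cup\dots\cup A_{q+1}.$$

For $v\notin C$, the function $E(\cdot,v)$ is linear in $\ell$ on $\operatorname{cl}(P_1,P_2)$, which contains $A_1$. Since $v$ distinguishes none of these indices, the same linear function works on all of $C$. Thus $C$ is closed, and it is a candidate of size at most $q(q+2)$. This is impossible when $Q\ge q(q+2)$.

Therefore all but $q$ indices have a vertex $v_i\in D_i\setminus A_i$. Add the piece of $v_i$ to $A_i$. The enlarged union is still contained in $\operatorname{cl}(P_i,P_{i'})$ for all remaining $i'\ne i$. The vertices $v_i$ are distinct, so each piece lies in at most $p+1$ enlarged unions. A constant fraction of these unions can therefore be chosen pairwise disjoint, and they form a $(j+1)$-system. This proves the claim, with a computable $Q$.

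We now compute a family $\mathcal F$ of unions. Start from any two pieces, and guess a vector in $\mathbb F_2^r$ for each of their vertices. While some outside vertex is forced with respect to the guessed vectors, add its piece and guess vectors for the new vertices. On reaching size $q+1$, put the union in $\mathcal F$.

There are boundedly many guesses for each initial pair. Take the pair from the claim, with guesses that agree with $\ell$. The process then stays inside $\operatorname{cl}(P,P')$ and reaches size $q+1$. Hence every candidate contains a member of $\mathcal F$.

Given a candidate $X$, consider every $A\in\mathcal F$ contained in $X$ and every piece $P\subseteq X\setminus A$. Minimise $\rho$ over the unions between $A$ and $X\setminus P$, by submodular minimisation. Some minimum is at most $r$ if and only if $X$ properly contains a candidate, and in that case we have found one. Starting from $V(G)$, we reach a minimal candidate in at most $n$ steps. ∎

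### 4.3 Large minimal candidates

Put $s=q+c(2r)$, with $c$ from Lemma 3.5.

**Lemma 4.5.** *Let $X$ be an inclusion-minimal candidate of size greater than $2q$. Then $X$ is a piece. For every $Y$ admissible in $X$, one of $Y$ and $X\setminus Y$ meets at most $s$ members of the partition.*

*Proof.* If $X$ had a split, then it would have a split into unions by Lemma 3.4. One side would be a smaller candidate.

Let $Y$ be admissible. Then $\rho(Y)+\rho(X\setminus Y)\le2r$, so $Y$ cuts at most $c(2r)$ pieces. Round $Y$ to $Y'$. One of $Y'$ and $X\setminus Y'$ has rank at most $r$. By minimality, this set has size at most $q$ or is equal to $X$. In either case, one of the two sets has size at most $q$. Adding the pieces cut by $Y$ gives the bound. ∎

Fix such an $X$. Colour the skeleton with the types of the pieces, the labels of the representatives, membership in $X$, and a labelling of $X$.

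Let $j\le d$. A *profile* consists of bits $b_1,\dots,b_j$ and a list $\theta_1,\dots,\theta_t$ of $(d-j)$-types with $j$ subsets. Sets $Y_1,\dots,Y_j\subseteq X$ *have this profile at* distinct pieces $P_1,\dots,P_t\subseteq X$ if

- their restriction to $G|P_a$ has type $\theta_a$, for every $a$;
- every other piece in $X$ is contained in $Y_i$ when $b_i=1$, and is disjoint from $Y_i$ when $b_i=0$.

**Lemma 4.6.** *For every profile and every $(d-j)$-type $\theta$, one can compute a first-order formula $\psi(z_1,\dots,z_t)$, independent of $G$ and $X$, with the following property. If $Y_1,\dots,Y_j$ have the profile at $P_1,\dots,P_t$, then $(G|X,Y_1,\dots,Y_j)$ has type $\theta$ exactly when $\psi$ holds for the centres of these pieces.*

*Proof.* For a piece that is not listed, the restrictions of the sets $Y_i$ are empty or full. Its $(d-j)$-type with these sets is therefore determined by its stored type and the bits. So a formula has access to the current type of every piece. We use downward induction on $j$.

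For $j=d$, we must say which substructures with at most $4r+2$ vertices occur. The formula quantifies the pieces met by such a substructure. It checks in their $0$-types that the required parts exist. It reads the edges between different parts, and the labels in $X$, from the representatives.

For $j<d$, it is enough to express that a given $(d-j-1)$-type $\theta'$ arises from an admissible set $Y_{j+1}$. We may assume that $\theta'$ declares the new set admissible. The formula quantifies at most $s$ more pieces in $X$ and adds them to the list. By a disjunction, it chooses a bit $b_{j+1}$ and a member of the current type of each listed piece. It then uses the formula for $\theta'$ and the resulting profile.

Every such choice is realised by some set $Y_{j+1}$. Conversely, every admissible set arises from such a choice, by Lemmas 4.5 and 3.1. ∎

### 4.4 The algorithm

*Proof of Theorem 4.1.* Take the parameters of Section 3 from $\varphi$, and ignore unary predicates that do not occur in it. Repeat the following while there are more than $q$ pieces, in which case $V(G)$ is a candidate.

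Ask the oracle if there is a candidate of size at most $Q$. This is a first-order property of the skeleton, because rank greater than $r$ is witnessed by $2r+2$ representatives.

- If there is one, find it by marking its pieces one at a time, using at most $Qn$ further queries. Delete or merge pieces as in Section 4.1.
- Otherwise, find a minimal candidate $X$ by Lemma 4.4. It is a piece by Lemma 4.5. Compute its type by Lemma 4.6 with $j=t=0$, and replace the pieces inside it by $X$.

Each round decreases the number of pieces. When at most $q$ remain, Lemma 3.2 gives the type of $V(G)$, and hence the truth value of $\varphi$. ∎

## 5 Crossing-free implies tractable

In this section we prove the following theorem. Together with Theorems 4.1 and 2.6, it gives the algorithm in Theorem 2.2. This is the only use of Theorem 2.6.

**Theorem 5.1.** *If $\mathcal C$ is crossing-free, then $\mathcal S(\mathcal C)$ is monadically dependent.*

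A crossing in an induced subgraph is a crossing in the whole graph, so we assume that $\mathcal C$ is hereditary.

### 5.1 Arrays of pieces

The idea is that a piece which relates a row of an array to a column must contain a path of a crossing, since otherwise it would have a flip split.

**Lemma 5.2.** *Let $\mathcal C$ be crossing-free. For all $r,h$ there is a $w$ such that for every $m$, the following holds for all sufficiently large $n$. Take a family of disjoint pieces in a graph from $\mathcal C$, and an array of order $n$ whose cells are sets of at most $h$ of these pieces. Then the pieces of some subarray of order $m$ can be ordered so that every prefix has rank at most $w$ in the subgraph induced by the subarray.*

*Proof.* Fix a labelling of each piece. List the pieces of cell $(i,j)$ without repetition as $P^1_{ij},P^2_{ij},\dots$. Pass to a large subarray that is homogeneous for the number of pieces, the labels occurring in each piece, equality of pieces, and the bilinear forms describing adjacency between distinct pieces.

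*Step 1. Shared pieces.* A coordinate $c$ *ignores rows* if $P^c_{ij}$ does not depend on $i$. It *ignores columns* if $P^c_{ij}$ does not depend on $j$. If it does neither, we call the coordinate and its pieces *private*.

Suppose that $P^c_{ij}=P^{c'}_{i'j'}$ with $i<i'$. By homogeneity, $P^c_{1j}=P^{c'}_{3j'}=P^c_{2j}$. Hence $c$ ignores rows, and similarly so does $c'$. The same argument applies to columns. It follows that equal pieces have the same coordinate, and that a private piece occurs in only one cell.

*Step 2. Default adjacency.* The *sort* of a vertex is the coordinate of its piece, together with its label. There are at most $h2^r$ sorts.

Take a vertex of sort $\alpha$ in cell $(i,j)$ and a vertex of sort $\gamma$ in cell $(i',j')$, in distinct pieces. Their adjacency is a value $e_{\sigma\tau}(\alpha,\gamma)$ that depends only on the sorts and on $\sigma=\operatorname{cmp}(i,i')$ and $\tau=\operatorname{cmp}(j,j')$. If $\alpha$ is private, this value is defined for all eight pairs $(\sigma,\tau)$ other than $(=,=)$.

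We use the following terms for a private sort $\alpha$ and for its vertices.

- It *sees rows* if $e_{\sigma\tau}(\alpha,\gamma)$ depends on $\sigma$, for some $\gamma$ and some $\tau\in\{<,>\}$.
- It *sees columns* if $e_{\sigma\tau}(\alpha,\gamma)$ depends on $\tau$, for some $\gamma$ and some $\sigma\in\{<,>\}$.

Call two private sorts, or two vertices of these sorts, a *regular pair* if one does not see columns and the other does not see rows. For a regular pair, the $3\times3$ table of values $e_{\sigma\tau}(\alpha,\gamma)$ is constant along its two outer rows and its two outer columns. So all eight values are equal, and we call their common value the *default*. The eight values are also equal when $\alpha$ sees neither rows nor columns and $\gamma$ is arbitrary.

A *link* is a regular pair of distinct vertices in one cell whose adjacency differs from the default. The two vertices may lie in the same piece.

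*Step 3. Paths of links.* Call a cell *bad* if it has a path of links from a vertex that sees rows to a vertex that sees columns. The path may be a single vertex. By passing to a subarray, we may assume that all cells are bad or none is.

Suppose that all are bad. Choose a shortest such path $\pi_{ij}$ in each cell. We may assume that all first vertices have one sort $\alpha$, that all last vertices have one sort, and that either all paths are single vertices or none is.

Since the paths are shortest, inner vertices see neither rows nor columns. If the paths are not single vertices, then first vertices do not see columns and last vertices do not see rows. Hence any two distinct vertices on paths, not both first and not both last, form a regular pair. If they are in different cells, their adjacency is the default. If they are in the same cell, they are linked exactly when they are consecutive. This is condition 2 of Definition 2.1, with sorts as colours.

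Let $\gamma,\tau$ witness that $\alpha$ sees rows. Let $j_0$ be the first or last column, chosen so that $\operatorname{cmp}(j,j_0)=\tau$ for all other $j$. Take for $a_i$ a vertex of sort $\gamma$ in cell $(i,j_0)$. Choose the roots $b_j$ symmetrically, and keep only the indices that are neither first nor last.

The remaining paths avoid the roots, because they lie in private pieces of other cells. Condition 1 holds by the choice of roots. Condition 3 holds because inner vertices see neither rows nor columns. We have found a large crossing with $h2^r$ colours, a contradiction. So no cell is bad.

*Step 4. The two sides.* In each cell, let $A$ be the set of vertices reachable by links from the vertices that see rows. No vertex in $A$ sees columns, and no private vertex outside $A$ sees rows. Therefore adjacency between these two sets is the default.

We claim that $A$ cuts no private piece $P=P^c_{ij}$. Let $M$ be the bilinear form between two pieces of coordinate $c$ in relative position $(<,<)$. For $x\in P\cap A$ and $y\in P\setminus A$, the default can be read from position $(<,<)$ or from position $(>,>)$. This gives

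$$E(x,y)=M(\ell x,\ell y)=M(\ell y,\ell x).$$

If $A$ cut $P$, this would be a flip split.

We can now divide the pieces into three groups.

- The *global* pieces are those that ignore both rows and columns.
- The *row side* consists of the private pieces inside the sets $A$, and the pieces that ignore only columns.
- The *column side* consists of the other private pieces, and the pieces that ignore only rows.

Adjacency between a global piece and any other piece depends only on sorts. The same is true for adjacency between the row side and the column side. For two private vertices it is the default. If the row-side vertex ignores columns, then the value is independent of $\tau$, so we may take $\tau\in\{<,>\}$. It is then independent of $\sigma$, because the other vertex ignores rows or does not see them. The remaining case is symmetric.

Within the row side, adjacency between different rows depends only on the sorts and the order of the rows. Within one row, it depends only on the sorts and the comparison of columns, and the latter matters only if both pieces are private. The column side is symmetric.

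*Step 5. The order.* List the global pieces first. Then list the row side row by row, beginning each row with its non-private pieces and continuing column by column. Finally, list the column side symmetrically.

Consider a prefix. Classify each vertex by its sort, its group, and the comparisons of its row and column indices, where defined, with those of the last piece in the prefix. By Step 4, adjacency between the prefix and the rest depends only on these classes. Their number is bounded in terms of $h$ and $r$, which gives $w$. ∎

### 5.2 Skeletons

*Proof of Theorem 5.1.* Suppose that $\mathcal S(\mathcal C)$ is not monadically dependent, and take $h$ and the arrays from Theorem 2.7. We find subarrays of arbitrarily large order and bounded rankwidth, which is a contradiction.

We use two standard facts. Rankwidth is at most $w\ge1$ if the vertices can be ordered so that all prefixes have rank at most $w$. Rankwidth at most $w\ge1$ is preserved by adding pendant or isolated vertices.

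Consider a large array, in a skeleton with parameter $r$.

*Case $r\le h$.* Replace each vertex of the array by the piece that it comes from, and apply Lemma 5.2. Apart from pendant vertices, each piece contributes at most $2^r(r+1)+1$ vertices to the skeleton. Listing these piece by piece shows that the resulting subarray has rankwidth bounded in terms of $h$.

*Case $r>h$.* Make the array homogeneous for equality and adjacency. Call a cell *interior* if it has at least three rows and three columns on each side.

Let $u$ be a vertex in an interior cell $(i,j)$ that has degree two in the skeleton. Let $v$ be a neighbour of $u$, which occurs at coordinate $c$ of some cell $(i',j')$. Suppose that $i'\ne i$. Then $u$ is adjacent to coordinate $c$ of $(i'',j')$ for all $i''$ on the same side of $i$ as $i'$. Two of these vertices must coincide, so coordinate $c$ does not depend on the row. Thus we may take $i'=i$, and likewise $j'=j$. In other words, $v$ occurs in the cell $(i,j)$.

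Consequently, if interior cells contained all $r$ inner vertices of a path from a centre to a representative, then one cell would contain them all. This is impossible, since $r>h$. So the subgraph induced by any subarray of interior cells is obtained from its representatives by repeatedly adding pendant or isolated vertices.

The representatives induce a graph from $\mathcal C$. Apply Lemma 5.2 to them, viewed as singleton pieces with parameter $2$. This again gives a large subarray whose rankwidth is bounded in terms of $h$. ∎

## 6 Crossing-free classes do not transduce all graphs

It remains to prove the implication $2\Rightarrow1$ in Theorem 2.2. Suppose that $\mathcal C$ is crossing-free and that $\varphi(x,y)$ transduces all graphs from it. Let $k\ge1$ bound the ranks in $\varphi$, let $d_0$ be its quantifier depth, and put $r=2k$.

Let $X$ have rank at most $r$. By Lemma 3.2, the truth of $\varphi(x,y)$ for $x\in X$ and $y\notin X$ depends only on the $d_0$-types of $x$ in $G|X$ and of $y$ in $G|\bar X$. So there is a constant $K\ge1$ such that the marked vertices of $X$ have rank at most $K$ in the graph defined by $\varphi$.

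Fix any graph $H_0$. For large $n$, a random $n$-vertex graph $H$ has the following two properties with high probability, by standard union bounds.

- Every set of rank at most $K$ has at most $K$ or at least $n-K$ vertices.
- Every set of at least $(n-K)/K$ vertices contains an induced copy of $H_0$.

Take such an $H$, and a coloured graph $G$ from $\mathcal C$ in which $\varphi$ defines it. Call a set of rank at most $r$ in $G$ *light* if it has at most $K$ marked vertices, and *heavy* otherwise. A heavy set has at least $n-K$ marked vertices.

Run the algorithm of Section 4 with $d=d_0+K+2$. As long as all pieces are light, so are all unions of rank at most $r$ and size at most $Q$, since $n$ is large. A deletion then replaces a light set $Z$ by a set $Z'$ of the same type. The marked vertices of these two sets can be listed so that the two tuples have the same $d_0$-type. By Lemma 3.2, the formula $\varphi$ still defines a copy of $H$ after the deletion.

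The algorithm cannot end with at most $q$ light pieces. So at some point it finds a heavy minimal candidate $X$, of size greater than $Q$, all of whose pieces are light. Choose one marked vertex from every piece in $X$ that has one. There are at least $(n-K)/K$ chosen vertices, so $\varphi$ defines a copy of $H_0$ on some of them.

For each chosen vertex $x$, in a piece $P$, colour the centre of $P$ with the $(d-2)$-types of $(G|P,\{x\},\emptyset)$ and $(G|P,\emptyset,\{x\})$. By Lemma 3.2, the truth of $\varphi(x,y)$ for chosen vertices depends only on the $(d-2)$-type of $(G|X,\{x\},\{y\})$. By Lemma 4.6 with $j=t=2$, this type is first-order definable from the two centres.

Thus $H_0$ is defined in a coloured skeleton by a first-order formula, taken from a finite list that does not depend on $H_0$. Let $H_0$ range over disjoint unions of all graphs up to a given size. One formula works for infinitely many of them, and hence for all graphs. This contradicts Theorem 5.1 and completes the proof of Theorem 2.2. ∎

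## 7 A conjecture

The rank of a subset is defined in [2] for arbitrary relational structures, and so low rank MSO makes sense for them.

**Conjecture 7.1.** *Let $\mathcal C$ be a hereditary class of structures over a finite relational vocabulary. If $\mathcal C$ does not transduce all graphs in low rank MSO, then model checking this logic is fixed-parameter tractable on $\mathcal C$.*

Our proof relies on two features of graphs: cut-rank is submodular, and the interaction between pieces is described by bilinear forms. Relations of higher arity would require a substitute for both.
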